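\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

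\title[Height zeta functions for integral points]{Integral points on arbitrary toric varieties:\\ secondary terms and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the height zeta function of integral points on any projective toric variety, removing both hypotheses from a theorem of O'Desky. We then locate its singularities near the abscissa of convergence, for any big line bundle. They depend on the position of finitely many vertices relative to the unit lattice of the torus, and there are three cases. In the first there is a single pole, and the points can be counted with a power-saving error. In the second the poles lie in arithmetic progressions. In the third the abscissa is a natural boundary for a generic height. All three cases occur for the standard height on the plane with two lines removed.
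\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a normal projective toric variety $Y$ over $\QQ$ with open torus $T$. The torus need not be split and the singularities are arbitrary. Fix a $T$-stable divisor $D$, possibly empty, and a separated model $\mathcal U$ of $U=Y-D$ of finite type over $\ZZ$. The points of $T(\QQ)\cap\mathcal U(\ZZ)$ will be called $D$-integral. By restriction of scalars this setting includes toric varieties over all number fields. Our subject is the series
\[
Z(\phi)=\sum_{t\ \text{$D$-integral}}\frac1{H(t,\phi)},
\]
where $\phi$ is a piecewise linear function on the fan, representing a class in $\operatorname{Pic}(Y)\otimes\CC$, and $H(\cdot,\phi)$ is its toric height.

When $D$ is empty, Batyrev and Tschinkel \cite{BT95,BT96,BT98} found the main pole of $Z$ by Poisson summation on $T(\AA)$, and Chambert-Loir and Tschinkel \cite{CLT01} obtained a power-saving error term. Integral points have proved more delicate. The asymptotic formula of \cite{CLT10} was contradicted by an example of Wilsch \cite{Wilsch}. Santens \cite{Santens} then treated the leading term by harmonic analysis on universal torsors, when $Y$ is smooth and $U_{\overline\QQ}$ has no nonconstant invertible functions. Moerman \cite{Moerman} has treated more general local conditions for split tori and big and nef heights.

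O'Desky \cite[Theorem~1]{ODesky} evaluated the spectral side of the Poisson formula exactly, as a sum of conical Dirichlet series multiplied by rational functions. His theorem has two hypotheses: the fan is simplicial, and its singular flags are compatible with certain polyhedra, which is a family of sign conditions on minors. Our first result is a formula of the same kind with neither hypothesis. We replace iterated residues by Brion's formula, applied to the fibers of a projection.

\begin{theorem}\label{thm:formula}
For any $Y$, $D$ and $\mathcal U$, and any $\phi$ in the region \eqref{eq:region},
\[
Z(\phi)=\frac{|\mu|}{|C||R|}\sum_{\chi\in\fX}
\Bigl[\sum_{\gamma}R_\gamma(\phi+\xi)\,
L\bigl(\phi-(\phi+\xi)_\gamma,\chi,-\Theta_\gamma\bigr)\Bigr]_{\xi=-im_\chi}.
\]
The finite sum in brackets is holomorphic in $\xi\in\ft_0^\vee\otimes\CC$ near $i\ft_0^\vee$, and the sum over $\chi$ converges absolutely.
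\end{theorem}

Here is a guide to the notation.
\begin{itemize}
\item[--] $\ft$ and $\ft_\infty$ are the subspaces of the real cocharacter space fixed by the Galois group and by complex conjugation, $\pi$ is the Galois average, and $\ft_0=\ft_\infty\cap\ker\pi$ (\S\ref{sec:tori}).
\item[--] $\mu$, $C$ and $R=\ft_0/\Lambda$ are the group of torsion units, the class group and the regulator group, $\Lambda$ being the unit lattice (\S\ref{sec:characters}).
\item[--] $\fX$ is a discrete group of automorphic characters, and $m_\chi$ is the archimedean exponent of $\chi$ (\S\ref{sec:characters}).
\item[--] $\Delta$ is a triangulation of the restriction of the fan to $\ft_\infty$ (\S\ref{sec:arch}), and $\gamma$ runs over its cones whose span is mapped isomorphically onto $\ft$ by $\pi$.
\item[--] $\Theta_\gamma$ is a half-open version of $\pi\gamma$, $\phi_\gamma$ is a linear form, and $R_\gamma$ is an explicit rational function (\S\ref{sec:residual}).
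\item[--] $L(\phi,\chi,\Theta)$ is the Dirichlet series over integral toric ideals with logarithm in $\Theta$ (\S\ref{sec:ideals}).
\end{itemize}

\subsection{Singularities and secondary terms}\label{sec:introsing}

One purpose of such a formula is to go beyond the leading term. Let $\cL$ be a big line bundle with piecewise linear function $\varphi$, and let $H$ be a height for $\cL$. Write $Z(s)=\sum H(t)^{-s}$, and let $N(B)$ count the $D$-integral points with $H(t)\le B$. The analogy with rational points suggests that
\begin{equation}\label{eq:strong}
N(B)=B^aP(\log B)+O(B^{a-\delta})
\end{equation}
for a polynomial $P$ and some $\delta>0$. This is false in general, and we determine exactly when it holds for all smooth heights. In the rest of the introduction, and in \S\S\ref{sec:sing}--\ref{sec:count}, we assume that a $D$-integral point exists and that $U\ne T$.

The answer involves a linear program. Let $n_1,\dots,n_h$ represent the Galois orbits in the union of the Hilbert bases of the cones of $U$. Let $a$ be the maximum of $x_1+\dots+x_h$ over all $(x,y)\in\RR_{\ge0}^h\times\ft_\infty$ such that
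\begin{equation}\label{eq:LP}
\pi y+\sum_jx_j\pi n_j=0,\qquad \varphi(y)+\sum_jx_j\varphi(n_j)=1.
\end{equation}
The set $\Pi$ where the maximum is attained is the union of the polytopes $\Pi_\sigma=\{(x,y)\in\Pi:y\in\sigma\}$, for $\sigma$ a maximal cone of $\Delta$. Their vertices are called the vertices of $\Pi$. Put $b=1+\dim\Pi$. Let $V_x$ be the real span of the conjugates of those $n_j$ with $x_j>0$. We say that the problem has
\begin{itemize}
\item[--] \emph{type I} if $y\in V_x$ for every vertex $(x,y)$;
\item[--] \emph{type II} if it is not of type I, but for every vertex there is a $\lambda\in\Lambda$ with $y\in V_x+\RR\lambda$;
\item[--] \emph{type III} otherwise.
\end{itemize}
In \S\ref{sec:freq} we define a finite union $\Xi$ of finitely generated subgroups of $\RR$. It is $\{0\}$ in type I, infinite and discrete in type II, and dense in type III.

Besides the toric height we consider the \emph{smooth heights} of Definition~\ref{def:smooth}. Their archimedean metric is smooth and invariant under the maximal compact subgroup of $T(\RR)$, and they may be modified at finitely many primes. The word ``generic'' refers to Baire category.

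\begin{theorem}\label{thm:sing}
Let $H$ be the toric height or a smooth height for $\cL$.
\begin{enumerate}
\item The abscissa of convergence of $Z(s)$ is $a$, and $(s-a)^bZ(s)$ tends to a limit $c>0$ as $s\to a^+$.
\item For some $\delta,k>0$, the function $Z(s)$ extends holomorphically to the complement of $a+i\overline\Xi$ in $\{\Re s>a-\delta\}$, and
\[
Z(s)\ll|s|^k\bigl(1+\dist(s,a+i\Xi)^{-b}\bigr)\qquad(|\Re s-a|<\delta).
\]
\item For a generic smooth height, $Z(s)$ is unbounded, within $\Re s>a$, near every point of $a+i\overline\Xi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:types}
Let $H$ be as in Theorem~\ref{thm:sing}.
\begin{enumerate}
\item In type I, formula \eqref{eq:strong} holds with $\deg P=b-1$.
\item In type II, $Z(s)$ is meromorphic for $\Re s>a-\delta$, and its poles lie in a finite union of vertical arithmetic progressions through $a$. For a generic smooth height all these points are poles, and \eqref{eq:strong} fails.
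\item In type III, for a generic smooth height, the line $\Re s=a$ is a natural boundary and \eqref{eq:strong} fails.
\end{enumerate}
The problem has type I, for every big $\cL$, if all geometric components of $D$ are defined over $\QQ$, or if $T$ has unit rank zero, or if $T$ is $\QQ$-simple.
\end{corollary}

For nef bundles the additional singularities do not reach the leading term.

\begin{corollary}\label{cor:nef}
If $\cL$ is big and nef then, in all three types,
\[
N(B)\sim\frac{c}{a\,(b-1)!}\,B^a(\log B)^{b-1}.
\]
\end{corollary}

\subsection{Two examples}

Let $F$ be a totally real field, and remove two lines from $\PP^2_F$. With the standard height, which is log anticanonical here, we have
\begin{equation}\label{eq:plane}
Z(s)=\sum_{x\in O_F^\times}\ \sum_{0\ne z\in O_F}\ \prod_{v\mid\infty}\max(1,|x|_v,|z|_v)^{-s}.
\end{equation}
On the line $\Re s=1$ this series has one pole if $F=\QQ$, an arithmetic progression of poles if $F$ is quadratic, and a natural boundary if $F$ is cubic (Proposition~\ref{prop:plane}). This is akin to the behavior of the Dirichlet series attached to irrational slopes by Hecke and by Hardy and Littlewood \cite{HL}.

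Nefness cannot be dropped from Corollary~\ref{cor:nef}. Proposition~\ref{prop:counter} gives a big height on a smooth toric compactification of $\AA^2$ over a real quadratic field for which $N(B)$ is not asymptotic to any $c'B^{a'}(\log B)^{b'}$. This example meets the hypotheses of \cite[Theorem~1.1]{Santens} as stated in that preprint, so the statement there needs a further assumption. The height is not log anticanonical, and the example has no bearing on \cite[Theorem~1.2]{Santens}.

We do not prove Theorem~\ref{thm:sing}(3) for the toric height itself in general, since different characters might cancel. Nor do we optimize $\delta$, or compare our expression \eqref{eq:constant} for $c$ with the constant in \cite{Santens}. The Poisson formula and the comparison with Hecke $L$-functions follow \cite{BT95}. Toric ideals, conical series and residual functions come from \cite{ODesky}. Polytopes and linear programming were used for related counts by de la Bret\`eche \cite{dlB} and by Pieropan and Schindler \cite{PS}.

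\subsubsection*{Notation}

For a function $F$ on a real vector space and a complex linear form $\xi$, we write $\widehat F(\xi)=\int F(y)e^{-\xi(y)}\,dy$. Spaces of imaginary linear forms carry the dual measure. We often use Hoffman's bound \cite{Hoffman}: a point which violates a solvable finite system of linear inequalities by at most $\eps$ is within $O(\eps)$ of a solution, with a constant depending only on the linear parts.

\section{Heights and integral points}

\subsection{Preliminaries on tori and fans}\label{sec:tori}

Let $E/\QQ$ be a finite Galois extension splitting $T$, with group $\Gamma$. Let $N_E$ be the cocharacter lattice of $T_E$ and put $\ft_E=N_E\otimes\RR$. Extend each absolute value $|\cdot|_v$ of $\QQ$ to $E$, and let $\Gamma_v$ be the decomposition group. Put $\ft=\ft_E^\Gamma$ and $\ft_\infty=\ft_E^{\Gamma_\infty}$, and let $d=\dim\ft_\infty$. Averaging over $\Gamma$ gives $\pi\colon\ft_E\to\ft$ and a decomposition $\ft_\infty=\ft\oplus\ft_0$. Fix Lebesgue measures on the summands and take their product on $\ft_\infty$. Elements of $\ft^\vee$ are regarded as $\Gamma$-invariant forms on $\ft_E$, and elements of $\ft_0^\vee$ as forms on $\ft_\infty$ which vanish on $\ft$.

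Define $\ell_v\colon T(\QQ_v)\to\ft_E$ by $\langle m,\ell_v(t)\rangle=-\log|m(t)|_v$ for all characters $m$ of $T_E$. The map $\ell=\sum_v\pi\ell_v$ from $T(\AA)$ to $\ft$ vanishes on $T(\QQ)$. The map $\ell_\infty$ identifies $T(\RR)/K_\infty$ with $\ft_\infty$, where $K_\infty$ is the maximal compact subgroup.

Let $\Sigma$ be the fan of $Y_E$. If $\phi\colon\ft_E\to\CC$ is $\Gamma$-invariant and linear on the cones of $\Sigma$, set
\[
H(t,\phi)=\exp\sum_v\phi(\ell_v(t)).
\]
On $T(\QQ)$ this is unchanged when an element of $\ft^\vee$ is added to $\phi$. The divisor $\sum s_eD_e$ corresponds to the function with $\phi(e)=s_e$, which is the negative of the function used in \cite{ODesky}. A line bundle $\cL$ gives a real function $\varphi$, defined modulo $\ft^\vee$, and $\cL$ is nef exactly when $\varphi$ is convex \cite[\S3.4]{Fulton}. If $\cL$ is big then its polytope has a $\Gamma$-invariant interior point. In that case we normalize $\varphi$ so that $\varphi(y)\gg|y|$.

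\subsection{Toric ideals}\label{sec:ideals}

Let $\Sigma_U$ be the fan of $U_E$ and put $\Omega_p=\mathcal U(\ZZ_p)\cap T(\QQ_p)$.

\begin{lemma}\label{lem:local}
Each $\Omega_p$ is stable under an open compact subgroup $K_p$ of $T(\QQ_p)$, and $\ell_p(\Omega_p)$ lies within a bounded distance of $|\Sigma_U|$. For almost all $p$ we have $\Omega_p=\ell_p^{-1}(|\Sigma_U|)$.
\end{lemma}

\begin{proof}
The set $\mathcal U(\ZZ_p)$ is compact and open in $U(\QQ_p)$, so its stabilizer is open. Over the completion of $E$ it is a finite union of compact sets, each contained in the affine chart of a cone of $\Sigma_U$. On such a set the generators of the coordinate ring of the chart are bounded. Hoffman's bound then places its image under $\ell_p$ within a bounded distance of the cone. Finally, away from finitely many primes, $\mathcal U\otimes O_E$ is the toric scheme of $\Sigma_U$.
\end{proof}

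Call $p$ \emph{good} if it is unramified in $E$ and the last assertion holds. For good $p$ take $K_p$ maximal. Then $n\mapsto n(p)$ identifies $N_E^{\Gamma_p}$ with $T(\QQ_p)/K_p$, and $N_E^{\Gamma_p}\cap|\Sigma_U|$ with $\Omega_p/K_p$. Put $K_\fin=\prod_pK_p$ and $K=K_\infty K_\fin$. The set $\mathscr N$ of \emph{integral toric ideals} consists of the elements $\fn\in T(\AA_\fin)/K_\fin$ with $\fn_p\in\Omega_p/K_p$ for all $p$. Write $\fn^{-\phi}=\exp(-\sum_p\phi(\ell_p\fn))$. For a bounded function $\Phi$ on $\mathscr N$ and a set $\Theta\subset\ft$, put
\[
L(\phi,\Phi,\Theta)=\sum_{\fn\in\mathscr N,\ \ell(\fn)\in\Theta}\Phi(\fn)\fn^{-\phi},\qquad L(\phi,\Phi)=L(\phi,\Phi,\ft).
\]

Let $\cA=\bigcup_j\Gamma n_j$ be the union of the Hilbert bases of the cones of $\Sigma_U$. Every nonzero lattice point $n\in|\Sigma_U|$ is a sum of $\gg|n|$ elements of $\cA$ lying in one cone. So if $\Re\phi\ge1+\eps$ on $\cA$, the good Euler factors of $L(\Re\phi,1)$ are $1+O(p^{-1-\eps})$. The other factors converge by Lemma~\ref{lem:local}. Hence these series converge absolutely. The region in Theorem~\ref{thm:formula} is
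\begin{equation}\label{eq:region}
\Re\phi>1\text{ on }\cA,\qquad\Re\phi>0\text{ on }\ft_\infty-\{0\}.
\end{equation}

\subsection{Automorphic characters and Poisson summation}\label{sec:characters}

By \cite{Ono59,Ono61}, the group $C=T(\AA_\fin)/T(\QQ)K_\fin$ is finite, and $\ell_\infty$ maps $T(\QQ)\cap K_\fin$ onto a full lattice $\Lambda\subset\ft_0$ with finite kernel $\mu$. Let $|R|$ be the volume of $R=\ft_0/\Lambda$, and put $\kappa=|\mu|/(|C||R|)$.

Let $\fX$ be the group of unitary characters of $T(\AA)/T(\QQ)K$ which are trivial on $\ft\subset T(\RR)/K_\infty$. The restriction of $\chi\in\fX$ to $\ft_\infty$ is $e^{im_\chi}$ for some $m_\chi\in\ft_0^\vee$. The map $\chi\mapsto m_\chi$ has kernel $C^\vee$ and image $\Lambda^\vee=\operatorname{Hom}(\Lambda,2\pi\ZZ)$. Every unitary character of $T(\AA)/T(\QQ)K$ is uniquely $\chi e^{-m\circ\ell}$ with $\chi\in\fX$ and $m\in i\ft^\vee$.

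Let $\phi$ satisfy \eqref{eq:region}, let $\Phi$ be bounded, and let $F\ll e^{-\Re\phi}$ be continuous on $\ft_\infty$. The Poisson formula reads
\begin{equation}\label{eq:poisson}
\sum_{t\ \text{$D$-integral}}\Phi(t_\fin)\,t_\fin^{-\phi}F(\ell_\infty t)
=\kappa\sum_{\chi\in\fX}\int_{i\ft^\vee}L(\phi+m,\Phi\chi)\,\widehat F(m-im_\chi)\,dm.
\end{equation}
It is valid whenever $\sum_\chi\int|\widehat F(m-im_\chi)|\,dm$ is finite. Indeed, the function being summed is dominated by $H(\cdot,\Re\phi)^{-1}$ restricted to the integral adeles. This majorant is integrable and changes by bounded factors under small translations. So the periodization is continuous, and Fourier inversion applies to it at every point.

\subsection{The archimedean place}\label{sec:arch}

Fix a rational simplicial fan $\Delta$ refining the restriction of $\Sigma$ to $\ft_\infty$. If $\Sigma$ is simplicial one can take the restriction itself. For $\sigma\in\Delta(d)$, let $\sigma(1)$ be its set of primitive generators and $\det\sigma$ the volume of the parallelepiped they span. Let $\phi|_\sigma$ be the linear form agreeing with $\phi$ on $\sigma$. If $\Re(\phi+\xi)>0$ on $\sigma(1)$, then
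\[
h_\sigma(\xi):=\int_\sigma e^{-\phi-\xi}=\frac{\det\sigma}{\prod_{e\in\sigma(1)}(\phi+\xi)(e)}.
\]
Suppose $\Re\phi>0$ away from the origin and $\xi$ is imaginary. The gradient of $e^{-\phi-\xi}$ has integral zero, so $\sum_\sigma(\phi|_\sigma+\xi)h_\sigma(\xi)=0$; compare \cite[Prop.~2.3.2]{BT95}. Pair this identity with $\xi$, using the bilinear extension of a Euclidean inner product. For any $M>0$ we obtain
\begin{equation}\label{eq:parts}
\widehat{e^{-\phi}}(\xi)=\sum_{\sigma\in\Delta(d)}\frac{M^2+\langle\xi,\phi|_\sigma\rangle}{M^2-\langle\xi,\xi\rangle}\,h_\sigma(\xi).
\end{equation}
Each summand gains a factor $(1+|\xi|)^{-1}$ over $h_\sigma$. This suffices for \eqref{eq:poisson}, because
\begin{equation}\label{eq:summable}
\sum_{\chi\in\fX}\int_{i\ft^\vee}\prod_{e\in\sigma(1)}\bigl(1+|(m-im_\chi)(e)|\bigr)^{-1-\eps}dm<\infty\qquad(\eps>0).
\end{equation}
To see \eqref{eq:summable}, note that the product is integrable on $i\ft_\infty^\vee$ and changes by bounded factors under bounded translations.

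\subsubsection{Smooth heights}

Use coordinates $y=\sum_{e\in\sigma(1)}x_ee$. Call a function on $\ft_\infty$ \emph{$\sigma$-smooth} if it extends to a smooth function of $(e^{-2x_e})_e\in[0,\infty)^d$. Let $\cE$ be the Fr\'echet space of functions which are $\sigma$-smooth for every $\sigma\in\Delta(d)$. Its elements are bounded. Fix a real $\beta_0\in C_c^\infty(\ft_\infty)$ with integral one.

\begin{definition}\label{def:smooth}
For a finite set $S$ of primes, let $\cE_S$ be the Fr\'echet space of tuples $\eta=(\eta_v)_{v\in S\cup\{\infty\}}$ of real functions, where $\eta_\infty\in\cE$ and $\eta_p$ is continuous and $K_p$-invariant on $Y(\QQ_p)$. Put $\varphi_\infty=\beta_0*\varphi+\eta_\infty$. The \emph{smooth height} $H_\eta$ is given by
\[
\log H_\eta(t)=\varphi_\infty(\ell_\infty t)+\sum_p\varphi(\ell_pt)+\sum_{p\in S}\eta_p(t).
\]
A property holds for a \emph{generic} smooth height if, for every sufficiently large $S$, it holds outside a meager subset of $\cE_S$.
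\end{definition}

The ratio of a smooth height to the toric height is bounded above and below.

\begin{lemma}\label{lem:smooth}
Let $\sigma\in\Delta(d)$ and $\beta\in C_c^\infty(\ft_\infty)$. Then $\varphi_\infty-\varphi|_\sigma$ is $\sigma$-smooth, and $\beta*1_\sigma\in\cE$. For bounded $s$, the functions $e^{s\varphi_\infty}\cdot\bigl(\beta*(1_\sigma e^{-s\varphi})\bigr)$ form a bounded subset of $\cE$.
\end{lemma}

\begin{proof}
Work in the coordinates of $\sigma'\in\Delta(d)$, in a region where all coordinates are bounded below, and let $e\in\sigma'(1)$. By Hoffman's bound, $x_e$ is bounded on the points of this region which are within a bounded distance of a cone of $\Delta$ not containing $e$. The derivative of $1_\sigma$ along $e$ is supported on such cones, and so is that of $\varphi-\varphi|_{\sigma'}$. Thus $\beta*1_\sigma$ and $\beta_0*\varphi-\varphi|_{\sigma'}$ are independent of $x_e$ when $x_e$ is large. This proves the first two claims. The last function equals
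\[
e^{s(\varphi_\infty-\varphi|_{\sigma'})}\cdot e^{s(\varphi|_{\sigma'}-\varphi|_\sigma)}\cdot\bigl((\beta e^{s\varphi|_\sigma})*1_\sigma\bigr).
\]
The middle factor involves only the $x_e$ with $e\notin\sigma$, and in our region these are bounded on the support of the third factor.
\end{proof}

Fix a large $M$, to be specified in \S\ref{sec:dual}. A family of continuous functions $F_s\ll_se^{-(\Re s)\varphi}$ on $\ft_\infty$ is \emph{admissible} if, for $\Re s>0$ and $\xi$ imaginary,
\[
\widehat{F_s}(\xi)=\sum_{\sigma\in\Delta(d)}\frac{\rho_\sigma(\xi,s)}{\prod_{e\in\sigma(1)}(s\varphi+\xi)(e)}.
\]
Here $\rho_\sigma$ must be holomorphic where $|\Re\xi|<M-1$ and $\Re(s\varphi+\xi)>-1$ on $\sigma(1)$. It must also satisfy $\rho_\sigma\ll(1+|s|)^{O(1)}(1+|\xi|)^{-1}$ there when $\Re s$ is bounded.

\begin{lemma}\label{lem:admissible}
The families $e^{-s\varphi}$, $\beta*(1_\sigma e^{-s\varphi})$ with $\beta\in C_c^\infty(\ft_\infty)$, and $fe^{-s\varphi_\infty}$ with $f\in\cE$ are admissible. In the last case the bounds are uniform for $f$ in a bounded set.
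\end{lemma}

\begin{proof}
The first case is \eqref{eq:parts}. In the second there is one term, with $\rho_\sigma=\widehat\beta(\xi)\det\sigma$. In the third, insert the partition of unity $\sum_\sigma\beta_0*1_\sigma=1$. The term of $\sigma$ is $\det\sigma\int g_s(x)e^{-z\cdot x}dx$, where $z_e=(s\varphi+\xi)(e)$ and $g_s$ is $\sigma$-smooth and supported where all $x_e$ are bounded below. Integrating by parts once in each variable gives
\[
\rho_\sigma=\det\sigma\int(\partial_1\cdots\partial_dg_s)\,e^{-z\cdot x}\,dx.
\]
The function in parentheses and its first derivatives are $\ll(1+|s|)^{d+1}e^{-2\sum x_e}$. So $\rho_\sigma$ is holomorphic in the required region. One further integration by parts gains $(1+|z|)^{-1}\ll(1+|s|)(1+|\xi|)^{-1}$.
\end{proof}

\section{An exact formula for the height zeta function}

\subsection{Residual functions}\label{sec:residual}

Let $\gamma$ be a cone of $\Delta$ for which $\pi\colon\RR\gamma\to\ft$ is an isomorphism, and let $p_\gamma$ be the inverse map. If $\phi$ is linear on the cones of $\Delta$, let $\phi_\gamma\in\ft^\vee\otimes\CC$ be the unique form agreeing with $\phi$ on $\gamma$. Put
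\[
R_\gamma(\phi)=\sum_{\gamma\subset\sigma\in\Delta(d)}\frac{\det\sigma}{\det\pi\gamma}\prod_{e\in\sigma(1)-\gamma(1)}\frac1{(\phi-\phi_\gamma)(e)},
\]
where $\det\pi\gamma$ is the volume spanned by $\pi\gamma(1)$ in $\ft$. The denominators of $R_\gamma(\phi+\xi)$ are nonconstant affine functions of $\xi\in\ft_0^\vee\otimes\CC$, since $e-p_\gamma(\pi e)$ is a nonzero vector of $\ft_0$.

Call a point of $\ft$ \emph{general} if it lies in no proper subspace spanned by vectors $\pi e$ with $e\in\Delta(1)$. Fix a general point $u_0$ and set
\[
\Theta_\gamma=\{u\in\ft:u+\eps u_0\in\pi\gamma\text{ for all small }\eps>0\}.
\]

\begin{lemma}\label{lem:brion}
Suppose that $\Re\phi>0$ on $\ft_\infty-\{0\}$ and that no denominator of any $R_\gamma(\phi)$ vanishes. Then for every $u\in\ft$,
\[
\int_{u+\ft_0}e^{-\phi(y)}\,dy=\sum_{\gamma:\,u\in\Theta_\gamma}R_\gamma(\phi)e^{-\phi_\gamma(u)}.
\]
\end{lemma}

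\begin{proof}
We use Brion's formula \cite{Brion}, \cite[Chapters~6 and~8]{Barvinok}. It says that a convergent integral of $e^{-l}$, with $l$ linear, over a simple polyhedron containing no line is a sum over the vertices. A vertex $p$ with edge vectors $f_i$ contributes $e^{-l(p)}|\det(f_i)|/\prod_il(f_i)$, provided no $l(f_i)$ is zero.

Let $u$ be general and $\sigma\in\Delta(d)$. Then $\sigma\cap(u+\ft_0)$ is empty or simple. Its vertices are the points $p_\gamma(u)$ with $\gamma\subset\sigma$ and $u\in\pi\gamma$. The edge vectors at $p_\gamma(u)$ are $e-p_\gamma(\pi e)$ for $e\in\sigma(1)-\gamma(1)$. They span a volume $\det\sigma/\det\pi\gamma$, and $\phi|_\sigma$ takes the values $(\phi-\phi_\gamma)(e)$ on them. Summing over $\sigma$ proves the lemma for general $u$. For arbitrary $u$, apply this to $u+\eps u_0$ and let $\eps\to0^+$. The left side is continuous in $u$.
\end{proof}

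\subsection{Proof of Theorem~\ref{thm:formula}}

By \eqref{eq:parts} and \eqref{eq:summable} we may take $F=e^{-\phi}$ and $\Phi=1$ in \eqref{eq:poisson}. Expand $L$ as a sum over ideals; everything converges absolutely. Fourier inversion on $\ft$ gives
\[
\int_{i\ft^\vee}\fn^{-m}\,\widehat F(m+\xi)\,dm=\int_{-\ell(\fn)+\ft_0}e^{-\phi-\xi}\qquad(\xi\in i\ft_0^\vee).
\]
Thus the term of $\chi$ is $\kappa$ times the value at $\xi=-im_\chi$ of
\[
\sum_{\fn\in\mathscr N}\chi(\fn)\fn^{-\phi}\int_{-\ell(\fn)+\ft_0}e^{-\phi-\xi}.
\]
The integrals are uniformly bounded for small $\Re\xi$, so this is holomorphic in $\xi$. Off finitely many hyperplanes, Lemma~\ref{lem:brion} applied to $\phi+\xi$ turns it into the bracket in the theorem. Each conical series converges absolutely, because $\Re(\phi+\xi)_\gamma\ge0$ on $\Theta_\gamma$. \qed

\section{Singularities of the height zeta function}\label{sec:sing}

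Since $\varphi(y)\gg|y|$, the set defined by \eqref{eq:LP} is compact. Since $U\ne T$, we may take $x=(1,0,\dots,0)$ and $y=-\pi n_1$ and rescale. So $a>0$.

\subsection{The set of frequencies}\label{sec:freq}

Let $E_j$ be the field of definition of $n_j$. The map $\ZZ[\Gamma n_j]\to N_E$ defines a homomorphism $\nu_j\colon\operatorname{Res}_{E_j/\QQ}\mathbb G_m\to T$. For $\chi\in\fX$, the Hecke character $\chi_j=\chi\circ\nu_j$ has bounded conductor and archimedean parameters $O(|m_\chi|)$. It is trivial on the diagonal copy of $\RR_{>0}$, which maps into $\ft$. Hence its $L$-function $L(s,\chi_j)$ is entire unless $\chi_j=1$.

\begin{definition}
For a vertex $(x,y)$ of $\Pi$ put
\[
\Xi_{x,y}=\{m_\chi(y):\chi\in\fX,\ \chi_j=1\text{ whenever }x_j>0\}.
\]
The set $\Xi$ is the union of these groups over all vertices.
\end{definition}

\begin{lemma}\label{lem:types}
The group $\Xi_{x,y}$ is zero if and only if $y\in V_x$. It is discrete if and only if $y\in V_x+\RR\lambda$ for some $\lambda\in\Lambda$, and otherwise it is dense.
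\end{lemma}

\begin{proof}
The images of the maps $\ell_\infty\circ\nu_j$ with $x_j>0$ span $V_x\cap\ft_\infty$. So the $m_\chi$ in the definition vanish on this space. Conversely, if $m_\chi$ vanishes there, then these $\chi_j$ are trivial at infinity. They therefore have finite order, and a power of $\chi$ satisfies the condition in the definition.

By the unit theorem for the subtorus with cocharacter space $V_x$, the space $V_x\cap\ft_0$ is spanned by vectors of $\Lambda$. So $\Lambda$ projects to a lattice $\bar\Lambda$ in $\ft_0/(V_x\cap\ft_0)$, and our forms $m_\chi$ make up a subgroup of finite index in its dual. The group $\Xi_{x,y}$ consists of their values on the class $\bar y$ of $y-\pi y$. It vanishes exactly when $\bar y=0$, and has rank at most one exactly when $\bar y$ is proportional to a vector of $\bar\Lambda$. Finally, $\pi y\in V_x$ by \eqref{eq:LP}.
\end{proof}

\subsection{Choosing a contour for each cone}\label{sec:dual}

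Fix $\sigma\in\Delta(d)$. Put $J_\fin=\{1,\dots,h\}$, and denote the generators of $\sigma$ by $n_j$, with $j$ in a disjoint index set $J_\infty$. In $W=\ft\times\RR$ consider the vectors
\[
v_j=(\pi n_j,\varphi(n_j))\quad(j\in J_\fin\sqcup J_\infty),\qquad v_0=(0,1).
\]
Write $y=\sum_{j\in J_\infty}x_jn_j$ and $Ax=\sum_jx_jv_j$. For $y\in\sigma$, the conditions \eqref{eq:LP} become $x\ge0$ and $Ax=v_0$. For a set $I$ of indices put $\Pi(I)=\{x\in\RR_{\ge0}^I:Ax=v_0\}$. Let $J_\sigma$ be the set of $j$ such that $x_j>0$ somewhere on $\Pi_\sigma$.

\begin{lemma}\label{lem:dual}
There is an $m_\sigma\in\ft^\vee$ such that $\psi=a\varphi+m_\sigma$ satisfies
\[
\psi(n_j)\ge1\quad(j\in J_\fin),\qquad\psi(n_j)\ge0\quad(j\in J_\infty),
\]
with equality exactly for $j\in J_\sigma$. We have $\Pi(J_\sigma)=\Pi_\sigma$. For $I\subsetneq J_\sigma$, the set $\Pi(I)$ is a proper face of $\Pi_\sigma$, possibly empty.
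\end{lemma}

\begin{proof}
The dual of the program restricted to $\sigma$ is to minimize $s$ subject to these inequalities for $s\varphi+m$. It is feasible because $\varphi(n_j)>0$. If $\Pi_\sigma$ is empty, duality gives a solution with $s<a$, and raising $s$ to $a$ makes every inequality strict. Otherwise the optimal value is $a$. By strict complementarity \cite{GT}, there are optimal primal and dual solutions for which an inequality is strict exactly when the corresponding variable is zero. For any $x\ge0$ with $Ax=v_0$ we have
\[
a=\sum_jx_j\psi(n_j)\ge\sum_{j\in J_\fin}x_j,
\]
with equality exactly when $x$ vanishes at the strict inequalities. All assertions follow.
\end{proof}

We take $M>2+\max_\sigma|m_\sigma|$ in the definition of admissibility. Use the variable $w=(m,s-a)\in W^\vee\otimes\CC$. For $\chi\in\fX$ put
\[
\theta_j=0\ \ (j\in J_\fin),\qquad\theta_j=m_\chi(n_j)\ \ (j\in J_\infty),\qquad z_j=w(v_j)-i\theta_j.
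\]
Thus $\theta(x):=\sum\theta_jx_j$ equals $m_\chi(y)$. Let $J_{\sigma,\chi}$ be the set of $j\in J_\sigma$ such that $j\in J_\infty$ or $\chi_j=1$.

\subsection{The Euler product}

Let $\Phi_s=\prod_{p\in S}\Phi_{p,s}$ be a finite product of functions on the sets $\Omega_p/K_p$. We assume the factors are entire in $s$ and uniformly bounded for bounded $\Re s$.

\begin{lemma}\label{lem:euler}
There is a $\delta>0$ such that
\[
L(s\varphi+m_\sigma+m,\Phi_s\chi)=Q(\chi,w)\prod_{j\in J_\sigma\cap J_\fin}L(1+z_j,\chi_j),
\]
where $Q=\prod_pQ_p$ is holomorphic and bounded for $|\Re w|\le\delta$, uniformly in $\chi$. For good $p\notin S$ we have $Q_p=1+O(p^{-1-\delta})$ there.
\end{lemma}

\begin{proof}
Let $\cA_\sigma$ be the union of the orbits $\Gamma n_j$ with $j\in J_\sigma\cap J_\fin$. Any other nonzero lattice point $n\in|\Sigma_U|$ satisfies $\psi(n)-1\gg|n|$. Indeed, either $n\in\cA-\cA_\sigma$, or $n$ is a sum of at least two, and of $\gg|n|$, elements of $\cA$ in one cone. So for small $\delta$ the Euler factor at a good $p\notin S$ is
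\[
1+\sum_{j\in J_\sigma\cap J_\fin}\ \sum_{n\in(\Gamma n_j)^{\Gamma_p}}\chi(n(p))\,p^{-1-z_j}+O(p^{-1-\delta}).
\]
The points of $(\Gamma n_j)^{\Gamma_p}$ correspond to the primes $\mathfrak p\mid p$ of degree one in $E_j$, and $\chi(n(p))=\chi_j(\mathfrak p)$. The Euler factor of the product of $L$-functions therefore has the same expansion. The remaining factors converge uniformly by Lemma~\ref{lem:local}, since $\psi(n)\gg|n|$ on $|\Sigma_U|$.
\end{proof}

\subsection{An integral over polyhedra}

The next lemma replaces the iterated contour shifts of \cite{BT98}. The vectors $v_j$ need not span $W$, and $v_0$ may lie anywhere relative to their cone.

\begin{lemma}\label{lem:poly}
Let $I$ be a set of indices and put $q=\dim\Pi(I)$, with $q=-1$ if $\Pi(I)$ is empty. Let $\theta$ be a real linear form on $\RR^I$, and let $g$ be continuous on $W$ with $|g(X)|\le e^{-\delta|X|}$. Put
\[
\cK(u)=\int_{\RR_{\ge0}^I}e^{i\theta(x)}g(uv_0-Ax)\,dx.
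\]
The following hold, with $\delta'>0$ and the constants in (1) and (2) independent of $g$ and $\theta$.
\begin{enumerate}
\item The integral $\int_\RR\cK(u)e^{-s'u}du$ converges absolutely for $0<\Re s'<\delta'$ and extends meromorphically to $|\Re s'|<\delta'$. There it is $O(1+\varrho^{-q-1})$, where $\varrho$ is the distance from $s'$ to the values of $i\theta$ at the vertices of $\Pi(I)$. It is bounded if $q=-1$.
\item We have $\cK(u)\ll u^q$ for $u\ge1$.
\item Suppose some point of $\Pi(I)$ has all coordinates positive. If $\theta$ is not constant on $\Pi(I)$, then $\cK(u)=o(u^q)$ as $u\to\infty$. If it has the constant value $\tau$, then $\theta=\vartheta\circ A$ for a linear form $\vartheta$ on $A\RR^I$, and
\[
u^{-q}e^{-i\tau u}\cK(u)\longrightarrow\vol\Pi(I)\int_{A\RR^I}g(X)e^{-i\vartheta(X)}\,dX.
\]
Here the measures on the fibers and image of $A$ are chosen to have product $dx$.
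\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate first over the fibers of $(x,u)\mapsto uv_0-Ax$. The integral becomes
\[
\int_{\RR v_0+A\RR^I}g(X)\Bigl(\int_{B_X}e^{i\theta(x)-s'u}\Bigr)dX,\qquad B_X=\{(x,u):x\ge0,\ uv_0-Ax=X\}.
\]
A nonempty $B_X$ contains no line, and its vertices are $O(|X|)$. Its recession cone is the cone over $\Pi(I)\times\{1\}$, because each $v_j$ has positive last coordinate. Triangulate the closed cone over $B_X$ without adding rays. This cuts $B_X$ into $O(1)$ pieces. Each is affinely the product of a simplex on vertices of $B_X$ and a simplicial cone on at most $q+1$ vectors $(p,1)$, with $p$ a vertex of $\Pi(I)$. The integral over a piece is $\prod_p(s'-i\theta(p))^{-1}$ times an entire function of size $(1+|X|)^{O(1)}e^{O(|X||\Re s'|)}$. If $\delta'$ is small, the decay of $g$ absorbs this factor.

(2) If $\Pi(I)$ is empty then $|uv_0-Ax|\gg u+|x|$ for $u\ge0$ and $x\ge0$, so $\cK$ decays exponentially. Otherwise
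\[
\cK(u)=\int_{A\RR^I}g(X)\int_{x\ge0,\ Ax=uv_0-X}e^{i\theta(x)}\,dx\,dX.
\]
By Hoffman's bound the inner domain lies within $O(|X|)$ of $u\Pi(I)$. Its volume is therefore $\ll u^q(1+|X|)^{O(1)}$.

(3) Now the fibers of $A$ have dimension $q$. Choose a linear section $\varsigma$ of $A$ and substitute $x=ux'-\varsigma X$. The inner domain becomes $\{x':Ax'=v_0,\ x'\ge\varsigma X/u\}$. It converges in measure to $\Pi(I)$, since no coordinate vanishes identically on $A^{-1}(v_0)$. By dominated convergence,
\[
u^{-q}\cK(u)=\int_{A\RR^I}g(X)e^{-i\theta(\varsigma X)}dX\cdot\int_{\Pi(I)}e^{iu\theta(x')}dx'+o(1).
\]
If $\theta$ is not constant on $\Pi(I)$, apply the Riemann--Lebesgue lemma. If it is constant, then it vanishes on $\ker A$ and the stated limit follows.
\end{proof}

\subsection{Proof of the continuation}\label{sec:cont}

Let $F_s$ be admissible and $\Phi_s$ as above. For large $\Re s$ consider
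\[
\widetilde Z(s)=\sum_{t\ \text{$D$-integral}}\Phi_s(t_\fin)\,t_\fin^{-s\varphi}F_s(\ell_\infty t).
\]
By Lemma~\ref{lem:admissible}, the series in Theorem~\ref{thm:sing} have this form. Apply \eqref{eq:poisson}, and in the term of $\sigma$ move the contour from $i\ft^\vee$ to $m_\sigma+i\ft^\vee$. This is allowed for large $\Re s$ by \eqref{eq:summable}. We get $\widetilde Z(s)=\kappa\sum_{\sigma,\chi}\int_{i\ft^\vee}\Psi_{\sigma,\chi}(w)\,dm$, where
\[
\Psi_{\sigma,\chi}(w)=L(s\varphi+m_\sigma+m,\Phi_s\chi)\,\frac{\rho_\sigma(m_\sigma+m-im_\chi,s)}{\prod_{j\in J_\infty}(\psi(n_j)+z_j)}.
\]
By Lemma~\ref{lem:dual}, this expression for $\widetilde Z$ is holomorphic for $\Re s>a$.

Let $\omega(s)$ be holomorphic and $O(|s|^{-k})$ for $|\Re s-a|\le a/2$, with $k$ large. Set
\[
G_{\sigma,\chi}(w)=\omega(s)\Psi_{\sigma,\chi}(w)\prod_{j\in J_{\sigma,\chi}}\frac{z_j}{1+z_j}.
\]
By Lemmas~\ref{lem:dual} and~\ref{lem:euler}, this is holomorphic for $|\Re w|\le\delta$ if $\delta$ is small. We use the convexity bound \cite{Rademacher}: for any $\eps>0$ and small enough $|\Re z|$, the function $L(1+z,\chi_j)$, multiplied by $z/(1+z)$ if $\chi_j=1$, is $\ll(1+|z|+|m_\chi|)^\eps$. Put $\xi=m-im_\chi$. For small $\delta$ and large $k$ it follows that
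\begin{equation}\label{eq:Gbound}
G_{\sigma,\chi}(w)\ll(1+|s|)^{-2}(1+|\xi|)^{-1/2}\prod_{e\in\sigma(1)}(1+|\xi(e)|)^{-1}.
\end{equation}
Let $g_{\sigma,\chi}(X)=\int_{iW^\vee}G_{\sigma,\chi}(w)e^{w(X)}dw$. Shifting the contour and using \eqref{eq:summable} gives
\[
|g_{\sigma,\chi}(X)|\le c_\chi e^{-\delta|X|},\qquad\sum_\chi c_\chi<\infty.
\]

Now $\omega\Psi_{\sigma,\chi}=\sum_{I\subset J_{\sigma,\chi}}G_{\sigma,\chi}/\prod_{j\in I}z_j$. If $m$ is imaginary and $\Re s-a$ is small and positive, the term of $I$ is the Laplace transform of
\[
X\longmapsto\int_{\RR_{\ge0}^I}e^{i\theta(x)}g_{\sigma,\chi}(X-Ax)\,dx.
\]
By Fourier inversion, integration over $m$ amounts to restricting this function to the line $\RR v_0$. Denote its value at $uv_0$ by $\cK_{\sigma,\chi,I}(u)$. We have shown that
\begin{equation}\label{eq:expansion}
\omega(s)\widetilde Z(s)=\kappa\sum_{\sigma,\chi}\ \sum_{I\subset J_{\sigma,\chi}}\int_\RR\cK_{\sigma,\chi,I}(u)e^{-(s-a)u}\,du.
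\end{equation}

A vertex of $\Pi(I)$ is a vertex of $\Pi_\sigma$ supported in $J_{\sigma,\chi}$, so the value of $\theta$ there belongs to $\Xi$. Also $\dim\Pi(I)\le b-1$. Take $\omega(s)=s^{-k}$ and apply Lemma~\ref{lem:poly}(1) to each term. The sum converges locally uniformly off $a+i\overline\Xi$, and Theorem~\ref{thm:sing}(2) follows.

The same argument applies to weighted series. Let $f=(f_\infty\circ\ell_\infty)\prod_{p\in S}f_p$, where $f_\infty$ lies in a bounded subset of $\cE$ and the $f_p$ are $K_p$-invariant and uniformly bounded. Put $Z_\eta(s,f)=\sum f(t)H_\eta(t)^{-s}$. Then for fixed $\eta$ and $\tau$,
\begin{equation}\label{eq:uniform}
Z_\eta(a+i\tau+\eps,f)\ll\eps^{-b}\qquad(0<\eps\le1),
\end{equation}
uniformly in $f$.

\subsection{Positivity of the leading constant}

We prove Theorem~\ref{thm:sing}(1). In Lemma~\ref{lem:poly}(3), Fourier inversion and \eqref{eq:Gbound} give
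\begin{equation}\label{eq:slice}
\int_{A\RR^I}g_{\sigma,\chi}e^{-i\vartheta}=\int_{\{w\in iW^\vee:\ z_j=0\ (j\in I)\}}G_{\sigma,\chi}(w)\,dw.
\end{equation}
Multiply \eqref{eq:expansion} by $(s-a)^b$ and let $s\to a^+$. Lemma~\ref{lem:poly} allows us to take the limit term by term. A term survives only if $\dim\Pi_\sigma=b-1$, $I=J_{\sigma,\chi}=J_\sigma$, and $\theta=0$ on $\Pi_\sigma$.

For these terms the points in \eqref{eq:slice} have the form $w=(m,0)$. Let $\fY_\sigma$ be the group of unitary characters of $T(\AA)/T(\QQ)K$ which are trivial on the image of $\nu_j$ for $j\in J_\sigma\cap J_\fin$, and on $\RR n_j\subset\ft_\infty$ for $j\in J_\sigma\cap J_\infty$. The pullback of $\chi e^{-m\circ\ell}$ by $\nu_j$ is $\chi_j|\cdot|^{m(n_j)}$. So $\chi e^{-m\circ\ell}\in\fY_\sigma$ exactly when $J_{\sigma,\chi}=J_\sigma$ and $z_j=0$ at $w=(m,0)$ for all $j\in J_\sigma$. These conditions imply $\theta=0$ on $\Pi_\sigma$. Regarding the $G_{\sigma,\chi}$ as one function $G_\sigma$ on $\fY_\sigma$, we obtain, with a Haar measure,
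\begin{equation}\label{eq:constant}
\lim_{s\to a^+}(s-a)^b\widetilde Z(s)=\frac{\kappa\,(b-1)!}{\omega(a)}\sum_{\dim\Pi_\sigma=b-1}\vol\Pi_\sigma\int_{\fY_\sigma}G_\sigma.
\end{equation}

By \S\ref{sec:cont} and Landau's theorem, the series $Z(s)$ converges for $\Re s>a$. It remains to show that its limit is positive. Fix a $D$-integral point $t_0$ and a cone with $\dim\Pi_\sigma=b-1$. Take $\Phi_s=1$ and $F_s=\beta*(1_\sigma e^{-s\varphi})$, where $\beta\ge0$ and $\beta(\ell_\infty t_0)>0$. Then $\widetilde Z(s)\ll Z(s)$ for real $s$ near $a$. So it suffices to show that $\int_{\fY_\sigma}G_\sigma>0$ for this choice and $\omega=s^{-k}$.

Let $\mathcal Q$ be the dual of $\fY_\sigma$, a quotient of $T(\AA)/T(\QQ)K$. Up to a positive constant, $G_\sigma$ is the product of the Fourier transforms of positive measures $\mu_v$ on $\mathcal Q$. For a prime $p$,
\[
\mu_p=\prod_{j\in J_\sigma\cap J_\fin}\zeta_{E_j,p}(1)^{-1}\sum_{\fn\in\Omega_p/K_p}\fn^{-\psi}\delta_{\fn}.
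\]
This has an atom at the image of $t_0\in T(\QQ_p)$. For good $p$, the elements $n(p)$ with $n\in\cA_\sigma^{\Gamma_p}$ are trivial in $\mathcal Q$. The proof of Lemma~\ref{lem:euler} then shows that $\mu_p-\delta_1$ has total variation $O(p^{-1-\delta})$. So the convolution $\mu_\fin$ of all the $\mu_p$ converges and has an atom at the image of $t_{0,\fin}$.

The measure $\mu_\infty$ is the image of a measure on $\ft_\infty$, namely the convolution of $\beta e^{-m_\sigma}$ with the measure $e^{-\psi}dx$ on the face of $\sigma$ spanned by the $n_j$ with $j\in J_\infty-J_\sigma$. This convolution has a continuous density, positive at $\ell_\infty t_0$. Since $\widehat\beta$ decays rapidly, $\mu_\infty$ has a continuous density on $\mathcal Q$. The map $\ft_\infty\to\mathcal Q$ is open, so that density is positive at the image of $t_{0,\infty}$.

By Fourier inversion, $\int G_\sigma$ is a positive multiple of the density of $\mu_\infty*\mu_\fin$ at the identity. This is positive because $t_{0,\infty}t_{0,\fin}=1$ in $\mathcal Q$. \qed

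\subsection{Every frequency occurs}

We prove Theorem~\ref{thm:sing}(3) by first isolating one character with weights, and then passing from weights to heights.

Choose a finite set $S_0$ of primes such that the following hold for $p\notin S_0$. The prime $p$ is good and $t_0\in K_p$. The unweighted factors of Lemma~\ref{lem:euler} satisfy $|Q_p-1|<1$ for all $\sigma$ and $\chi$. Every class in $C$ represented in $\Omega_p$ is represented in $\Omega_{p'}$ for infinitely many $p'$. These classes generate a subgroup $C_0\subset C$. By the last condition, $C_0$ has a set of representatives $\mathscr R$ whose members are trivial at $S_0$ and integral at all other primes. Let $S$ be any finite set containing $S_0$ and their supports.

\begin{lemma}\label{lem:isolate}
Let $\tau\in\Xi$ and $\eta\in\cE_S$. There is a finite sum $Z'(s)$ of series $Z_\eta(s,f)$ such that $\eps Z'(a+i\tau+\eps)$ has a nonzero limit as $\eps\to0^+$. The weights $f$ may depend on $s$, but for bounded $s$ the tuples $(f_v)$ stay in a bounded subset of $\cE_S\otimes\CC$.
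\end{lemma}

\begin{proof}
Write $\tau=m_{\chi_0}(y)$ as in the definition of $\Xi$, for a vertex of some $\Pi_\sigma$. Let $I$ be the support of this vertex. Then $I\subset J_{\sigma,\chi_0}$, and $\Pi(I)$ consists of the vertex alone.

Choose $\beta_2\in C_c^\infty(\ft_0)$ such that $\widehat\beta_2(-im_{\chi_0})=1$ and $\widehat\beta_2$ vanishes on the rest of $i\Lambda^\vee$. One can take $e^{-im_{\chi_0}}$ times a test function whose $\Lambda$-translates have constant sum. Let $\beta_1\in C_c^\infty(\ft)$. Apply a differential operator to $\beta_1$, with coefficients polynomial in $s$, to get $\beta_{1,s}$ with
\[
\widehat\beta_{1,s}(m_\sigma+m)=\widehat\beta_1(m_\sigma+m)\prod_{j\in J_{\sigma,\chi_0}-I}z_j,
\]
where the $z_j$ are those of $\chi_0$. Put $F_s=(\beta_{1,s}\otimes\beta_2)*(1_\sigma e^{-s\varphi})$. Let $Z'$ be the sum, over $\fn\in\mathscr R$, of the series $\widetilde Z$ formed from $F_s(\,\cdot+\ell(\fn))$ and
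\[
\Phi_s=\chi_0(\fn)^{-1}\fn^{s\varphi}\prod_{p\in S}1_{t_0\fn_pK_p}.
\]
By Lemma~\ref{lem:smooth}, $Z'$ has the required form.

The choice of $\beta_2$ kills every character except those of the form $\chi_0\alpha$ with $\alpha\in C^\vee$. The term of $\chi_0\alpha$ for $\fn$ is $\alpha(\fn)$ times its term for the trivial ideal. So the sum over $\mathscr R$ retains only the $\alpha$ which are trivial on $C_0$. Such an $\alpha$ is trivial on $\Omega_p$ for $p\notin S_0$, and on $t_{0,\fin}$. It therefore gives the same term as $\alpha=1$. Hence $Z'$ is a positive multiple of $\int\Psi_{\sigma,\chi_0}\,dm$, formed with the trivial ideal.

We have cancelled the poles $z_j=0$ with $j\notin I$. So the argument of \S\ref{sec:cont} applies with $I$ in place of $J_{\sigma,\chi_0}$ and with
\[
G=s^{-k}\,\Psi_{\sigma,\chi_0}\prod_{j\in I}\frac{z_j}{1+z_j}=\widehat\beta_1(m_\sigma+m)\,G^*(w).
\]
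Here $G^*$ does not depend on $\beta_1$ and has polynomial growth. It has no zero on $iW^\vee$. Indeed, Hecke $L$-functions do not vanish on the line $\Re s=1$, the local sums at $S$ have one term, and the other $Q_p$ are nonzero.

Proper subsets $I'$ of $I$ have empty $\Pi(I')$. By Lemma~\ref{lem:poly} and \eqref{eq:slice}, the limit in the statement is a nonzero multiple of the integral of $G$ over the affine space $\{w\in iW^\vee:z_j=0\ (j\in I)\}$. On this space $s=a+i\tau$, so $G^*dw$ defines a nonzero tempered measure in the variable $m$. Such a measure cannot annihilate $\widehat\beta_1(m_\sigma+\cdot)$ for every $\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(3)]
Fix $\tau\in\Xi$ and write $s=a+i\tau+\eps$. For $n\ge1$ the set
\[
\mathcal B_{\tau,n}=\{\eta\in\cE_S:|Z_\eta(s,1)|\le n\text{ for }0<\eps\le1\}
\]
is closed. Suppose it has an interior point $\eta$. For $(f_v)$ in a bounded subset of $\cE_S$, consider the entire function
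\[
\Upsilon(\zeta)=Z_{\eta+(\zeta_vf_v)_v}(s,1)=Z_\eta\Bigl(s,\prod_ve^{-s\zeta_vf_v}\Bigr),\qquad\zeta\in\CC^{S\cup\{\infty\}}.
\]
It is $O(\eps^{-b})$ on the unit polydisc by \eqref{eq:uniform}. It is at most $n$ on a real cube about the origin, whose size is independent of $\eps$ and $(f_v)$. Apply the two-constants theorem in each variable in turn. The harmonic measure of a real segment in the slit disc tends to one at the midpoint of the segment. So $\Upsilon\ll\eps^{-1/2}$ on a polydisc of fixed positive radius.

The mixed derivative of $\Upsilon$ at zero, taken once in each variable, is $(-s)^{|S|+1}Z_\eta(s,f)$. Cauchy's estimate gives $Z_\eta(s,f)\ll\eps^{-1/2}$, uniformly on bounded sets. By multilinearity the same holds for complex $f_v$. This contradicts Lemma~\ref{lem:isolate}.

Hence the countable union of the sets $\mathcal B_{\tau,n}$ is meager. Outside it, $Z$ is unbounded near every point of $a+i\Xi$, and so near every point of its closure.
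\end{proof}

\section{Integral points of bounded height}\label{sec:count}

\subsection{Proof of Corollary~\ref{cor:types}}

In type I, Theorem~\ref{thm:sing} and Lemma~\ref{lem:types} show that $Z(s)$ has a pole of order $b$ at $a$, no other pole for $\Re s>a-\delta$, and polynomial growth. We may assume $\delta<a$. Let $\beta\ge0$ be smooth, supported in $[-1,1]$ and of integral one. Then
\[
N_\eps(u):=\int N(e^{u-\eps x})\beta(x)\,dx=\frac1{2\pi i}\int_{\Re s=a+1}Z(s)\widehat\beta(\eps s)e^{su}\,\frac{ds}s.
\]
Move the line to $\Re s=a-\delta/2$. Writing $e^{au}P(u)$ for the residue of $Z(s)e^{su}/s$ at $a$, we get
\[
N_\eps(u)=e^{au}\bigl(P(u)+O(\eps u^{b-1})\bigr)+O\bigl(\eps^{-k-1}e^{(a-\delta/2)u}\bigr).
\]
Since $N_\eps(u-\eps)\le N(e^u)\le N_\eps(u+\eps)$, taking $\eps$ to be a small power of $e^{-u}$ proves (1).

A formula of the shape \eqref{eq:strong} would make $Z$ holomorphic at the nonreal points of its line of convergence. So (2) and (3) follow from Theorem~\ref{thm:sing} and Lemma~\ref{lem:types}.

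For the last assertion let $(x,y)\in\Pi$. If $T$ is $\QQ$-simple then $V_x=\ft_E$, since $x\ne0$. In the other two cases we show that $y\in\ft$, which suffices because $\pi y\in V_x$. For unit rank zero this is clear. Otherwise write $y=\sum c_ee$ over the generators of the smallest cone of $\Sigma$ containing $y$, with coefficients $c_e\ge0$ invariant under complex conjugation. Suppose that $c_e>0$ for some ray of $\Sigma_U$. Delete the terms of all such rays from $y$, and add each deleted $c_e$ to the $x_j$ with $e\in\Gamma n_j$. This preserves \eqref{eq:LP} and increases $\sum x_j$, which is impossible. So $y$ is a combination of the rays of $D$, and these are fixed by $\Gamma$. \qed

\subsection{Proof of Corollary~\ref{cor:nef}}

By homogeneity, $\Pi$ is unchanged if the second equation of \eqref{eq:LP} is relaxed to an inequality $\le1$. Since $\varphi$ is convex, it follows that $\Pi$ is convex. Also $\varphi(\pi y)\le\varphi(y)$, so $(x,y)\in\Pi$ implies $(x,\pi y)\in\Pi$. Suppose $m_\chi(y)$ is constant on some $\Pi_\sigma$ of dimension $b-1$. It is then constant on $\Pi$, and its value is $m_\chi(\pi y)=0$.

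Let $\beta\in C_c^\infty(\RR)$ and take $\omega(s)=\widehat\beta(-s)$. Inverting the Laplace transform in \eqref{eq:expansion} gives
\[
\sum_{t\ \text{$D$-integral}}\beta(\log H(t)-u)=\kappa e^{au}\sum_{\sigma,\chi,I}\cK_{\sigma,\chi,I}(u).
\]
By Lemma~\ref{lem:poly} and the first paragraph, the quotient of this by $e^{au}u^{b-1}$ has a limit. By Theorem~\ref{thm:sing}(1) the limit is $c\,\omega(a)/(b-1)!$. Approximating the indicator function of $(-1,0]$ from above and below, we find
\[
N(e^u)-N(e^{u-1})\sim\frac{c\,(1-e^{-a})}{a\,(b-1)!}\,e^{au}u^{b-1}.
\]
Now sum over $u,u-1,u-2,\dots$. \qed

\subsection{The two examples}

The following proofs do not depend on Theorem~\ref{thm:sing}. Let $F$ be totally real of degree $k$ and discriminant $d_F$. Suppose $X_v>0$ for $v\mid\infty$ and $X=\prod X_v\ge1$. After scaling by a unit, the box $|z|_v\le X_v$ has comparable sides. So it contains $2^kX/\sqrt{d_F}+O(X^{1-1/k})$ nonzero integers. Using $\max(1,r)^{-s}=s\int_1^\infty1_{r\le t}\,t^{-s-1}dt$ at each place, we obtain
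\begin{equation}\label{eq:box}
\sum_{0\ne z\in O_F}\prod_{v\mid\infty}\max(1,|z|_v/X_v)^{-s}=\frac X{\sqrt{d_F}}\Bigl(\frac{2s}{s-1}\Bigr)^k+O(X^{1-1/k}).
\end{equation}
The error is holomorphic for $\Re s>1-1/k$, and the bound is locally uniform there.

\begin{proposition}\label{prop:plane}
On the line $\Re s=1$, the series \eqref{eq:plane} has a single pole if $k=1$ and an infinite arithmetic progression of poles if $k=2$. If $k=3$ this line is a natural boundary.
\end{proposition}

\begin{proof}
Let $\Lambda_F$ be the logarithmic unit lattice, with norm $\|\lambda\|=\sum_v\max(0,\lambda_v)$, and put $\Upsilon(s)=\sum_{\lambda\in\Lambda_F}e^{-s\|\lambda\|}$. Apply \eqref{eq:box} with $X_v=\max(1,|x|_v)$. It shows that
\[
Z(s)-\frac2{\sqrt{d_F}}\Bigl(\frac{2s}{s-1}\Bigr)^k\Upsilon(s-1)
\]
is holomorphic for $\Re s>1-1/k$. For $k=1$ we have $\Upsilon=1$. For $k=2$ we have $\Upsilon(s)=(1+\upsilon^{-s})/(1-\upsilon^{-s})$, where $\upsilon>1$ is the fundamental unit.

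Let $k=3$. The unit ball is the hexagon whose vertices $p_j$, in cyclic order, are the permutations of $(1,-1,0)$. They satisfy $p_{j-1}+p_{j+1}=p_j$. By Poisson summation, $\Upsilon$ is a positive multiple of $\sum_{\xi\in\Lambda_F^\vee}\Upsilon_\xi$, where
\[
\Upsilon_\xi(s)=\sum_{j\bmod6}\frac1{(s-i\xi_j)(s-i\xi_{j+1})},\qquad\xi_j=\xi(p_j).
\]
An element of $F$ with absolute value one at a real place is $\pm1$. So $p_1$ is not proportional to a lattice vector, and the numbers $\xi_1$ are dense in $\RR$.

Restrict $\tau$ to a bounded interval and let $s=i\tau+\eps$ with $0<\eps\le1$. The integration by parts in \eqref{eq:parts} gives $\Upsilon_\xi(s)\ll|\xi|^{-2}\sum_j|s-i\xi_j|^{-1}$ for large $\xi$. Thus $\eps\Upsilon_\xi(s)\ll|\xi|^{-2}\sum_j(1+|\xi_j|)^{-1}$, which is summable. Exclude $\tau=0$ and the finitely many values $\xi_j$ with $\xi$ not large. By dominated convergence, $\eps\sum_\xi\Upsilon_\xi(s)$ tends to the sum of the residues at $i\tau$, namely
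\[
\sum_{(\xi,j):\ \xi_j=\tau}\frac{\tau}{i\,\xi_{j-1}\xi_{j+1}}.
\]
In each term $\xi$ is large and $\xi_{j-1}+\xi_{j+1}=\tau$ is bounded, so $\xi_{j-1}\xi_{j+1}<0$. There is no cancellation, and the limit is nonzero for a dense set of $\tau$.
\end{proof}

For the second example, take the smooth projective split toric surface whose fan has rays
\[
(1,0),\ (0,1),\ (-1,0),\ (-1,-1),\ (-1,-2),\ (0,-1),\ (1,-2),\ (1,-1).
\]
Removing the last six divisors leaves $\AA^2$. Let $\varphi(y_1,y_2)=2|y_1|+2\max(0,-y_2-2|y_1|)$. This is linear on each cone. It defines a big line bundle, since $\varphi+y_2/2$ is positive on every ray. Over $F$, with normalized absolute values, its toric height is
\[
H(x,z)=\prod_vX_v\max(1,|z|_v/X_v)^2,\qquad X_v=\max(|x|_v^2,|x|_v^{-2}).
\]

\begin{proposition}\label{prop:counter}
Let $F$ be real quadratic. The number $N(B)$ of pairs $(x,z)$ of nonzero integers of $F$ with $H(x,z)\le B$ is not asymptotic to $c'B^{a'}(\log B)^{b'}$ for any $a'$, $b'$ and $c'>0$.
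\end{proposition}

\begin{proof}
Put $H(x)=\prod_v\max(1,|x|_v)$. By the product formula, the product of the $X_v$ over all places is $H(x)^4$. Over the two real places it is $H(x)^4/|\mathrm Nx|^2$. At finite places $|z|_v\le X_v$. So \eqref{eq:box}, applied at $2s$, gives
\[
Z(s)\ll\sum_{x\ne0}|\mathrm Nx|^{-2}H(x)^{4-4s}\qquad(1<s\le2).
\]
We have $H(x)\ge(|x|_1/|x|_2)^{\pm1/2}$, because $|x|_1|x|_2\ge1$. As $x$ runs over the generators of an ideal, the ratio $|x|_1/|x|_2$ runs twice over a geometric progression with ratio $\upsilon^2$. Hence $Z(s)\ll\zeta_F(2)/(s-1)$.

Now take $x=\upsilon^n$ with $n\ge1$. Then $X_v=\upsilon^{2n}$ at both real places. There are $\gg\upsilon^{4n}$ nonzero integers $z$ with $|z|_v\le X_v$ at both, and all these points have height exactly $\upsilon^{4n}$. So $N(B)$ jumps by $\gg B$ at every $B=\upsilon^{4n}$. In particular $N(B)\gg B$ for large $B$. Together with the bound for $Z(s)$, this forces any asymptotic formula of the stated kind to be $N(B)\sim c'B$. But then the jumps would be $o(B)$.
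\end{proof}

\end{document}
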